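\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rank}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Regular extension via Cartier operators]{Regular extension of differential forms via Cartier operators and the $F$-signature}
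\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a normal variety of dimension $d$ over a perfect field of characteristic $p>0$. Kawakami showed that reflexive differential forms on $X$ extend with logarithmic poles if the reflexive Cartier operator is surjective. Under the same hypothesis, we prove that they extend without poles if and only if, \'etale locally, the forms fixed by the Cartier operator do. We then show that if the $F$-signature of $X$ is everywhere greater than $1/p$, the regular extension theorem holds in degrees $1$, $d-1$, and $d$. It holds in every degree if, in addition, $X$ is a threefold, is locally $F$-liftable, or is an isolated quasi-homogeneous or complete intersection singularity. The bound $1/p$ is optimal for all $p$ and $d\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

A differential form on the smooth locus of a normal variety $X$ is a rational form on every birational model of $X$, and one would like to know which poles it acquires there. We write $\Omega^{[i]}_X$ for the sheaf of reflexive $i$-forms.

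\begin{defn}
A normal variety $X$ over a perfect field satisfies the \emph{regular extension theorem for $i$-forms} if $f_*\Omega^{[i]}_Y=\Omega^{[i]}_X$ for every proper birational morphism $f\colon Y\to X$ with $Y$ normal. It satisfies the \emph{logarithmic extension theorem for $i$-forms} if the same holds with $\Omega^{[i]}_Y(\log E)$ in place of $\Omega^{[i]}_Y$, where $E$ is the reduced exceptional divisor. When $i$ is not mentioned, all degrees are meant.
\end{defn}

Over the complex numbers, the regular extension theorem holds for klt singularities \cite{GKKP} and, more generally, for rational singularities \cite{KeS}.

In characteristic $p>0$, recent progress concerns the logarithmic version. Kawakami \cite[Theorem A]{Kaw22} deduced it from the surjectivity of the reflexive Cartier operator. For strongly $F$-regular varieties of dimension $d$, this surjectivity was proved in degree one by Kawakami--Sato \cite{KS} and in degree $d-1$ by Kawakami \cite{Kaw26}. The latter paper also shows that $1$, $d-1$, and $d$ are the only positive degrees in which logarithmic extension holds for all such varieties in all characteristics. For higher $F$-rational singularities, see \cite{KW}.

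The regular version fails already for toric surfaces \cite[Example 10.2]{Gra}. Positive results are known for surfaces that satisfy logarithmic extension and whose exceptional intersection matrix has determinant prime to $p$ \cite[Theorem 1.3]{Gra}. They are also known for varieties with a smooth finite cover of degree prime to $p$, and in degrees where K\"ahler forms are reflexive \cite[Theorem C and \S4.2]{Kaw22}. The aim of this paper is to identify the source of the logarithmic poles and to exclude them by a sharp numerical condition.

\subsection{Forms fixed by the Cartier operator}
We call a closed form $\omega$ \emph{Cartier-fixed} if $C(\omega)=\omega$, where $C$ is the Cartier operator. Our first result has the hypothesis of \cite[Theorem A]{Kaw22}, whose conclusion is the first sentence of (1).

\begin{theo}\label{A}
Let $X$ be a normal variety over a perfect field $k$ of characteristic $p>0$ and $B$ a reduced divisor on $X$. Suppose that the reflexive Cartier operator
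\[
C^{[i]}_{X,B}\colon Z^{[i]}_X(\log B)\to\Omega^{[i]}_X(\log B)
\]
is surjective. Let $R$ be the strict henselization of $X$ at a point $x$, and set $M=\Omega^{[i]}_X(\log B)\otimes R$.
\begin{enumerate}
\item Let $v$ be a divisor centered at the closed point of $\Spec R$; then every element of $M$ has at most a logarithmic pole along $v$. All elements of $M$ are regular along $v$ if and only if the Cartier-fixed ones are.
\item If $x$ is closed, then every element of $M$ is the sum of a $\overline{k}$-linear combination of Cartier-fixed elements of $M$ and a form that is regular along all such $v$.
\end{enumerate}
\end{theo}

For $B=0$, this is a necessary and sufficient condition for regular extension in every degree where the Cartier operator is surjective. In degree one, it says that all poles come from $p$-torsion in local class groups (Corollary \ref{cor:one}). This applies, for instance, to the singularities of higher codimension in \cite[Theorem D]{Kaw22}.

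\subsection{The $F$-signature}
The $F$-signature $s(R)\in[0,1]$ of a local ring is the asymptotic proportion of free summands in $F^e_*R$. It is positive exactly when $R$ is strongly $F$-regular.

\begin{theo}\label{B}
Let $X$ be a normal variety of dimension $d\geq2$ over a perfect field of characteristic $p>0$.
\begin{enumerate}
\item If $s(\sO_{X,x})>1/p$ for every closed point $x$, then $X$ satisfies the regular extension theorem for $i$-forms for $i\in\{1,d-1,d\}$.
\item If $X$ has isolated singularities and $s(\sO_{X,x})>1/p^{d-1}$ for every closed point $x$, then the same holds for $i\in\{d-1,d\}$.
\end{enumerate}
\end{theo}

\begin{rem}
Both bounds are optimal for every $p$ and $d$ (Examples \ref{eg:toric} and \ref{eg:isolated}). We assume neither that $X$ is $\mathbb{Q}$-Gorenstein nor that it has a resolution of singularities.
\end{rem}

In degree one, we combine Theorem \ref{A} with the known bound on torsion in the class group \cite{Car,Mar}. Degree $d-1$ needs another idea, since poles occur even on factorial singularities. We start from Kawakami's Cartier preimages of $(d-1)$-forms \cite{Kaw26}, which are built from an operator of Bezrukavnikov--Kaledin \cite{BeK}. We apply this construction to all free summands of $F^e_*R$ at once and bound the rank of the resulting matrix of residues.

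\subsection{Forms of every degree}
For several classes of singularities, the restriction on the degree can be removed.

\begin{theo}\label{C}
Let $X$ be a normal variety of dimension $d\geq 2$ over a perfect field $k$ of characteristic $p>0$, with $s(\sO_{X,x})>1/p$ for every closed point $x$. Then $X$ satisfies the regular extension theorem in each of the following cases.
\begin{enumerate}
\item $d\leq3$.
\item $X$ has only isolated complete intersection singularities. Here the bound $1/p$ can be lowered to $1/p^{d-1}$.
\item $X$ is locally $F$-liftable.
\item $X=\Spec\bigoplus_{n\geq0}R_n$ with $R_0=k$, and the complement of the vertex satisfies the regular extension theorem (for example, it is smooth).
\end{enumerate}
\end{theo}

Case (3) removes the logarithmic poles in \cite[Theorem B]{Kaw22} when the boundary is empty. Case (4) uses the positivity results of Jovinelly--Lehmann--Riedl \cite{JLR} for globally $F$-split varieties.

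\subsection{Further discussion}
It is natural to ask whether $s>1/p$ alone implies regular extension in all degrees. Outside the cases of Theorem \ref{C}, we neither prove nor disprove this for $2\leq i\leq d-2$. In this range a proof would also have to exclude the counterexamples to logarithmic extension in \cite[Theorem D]{Kaw26}.

\section{Preliminaries}

\subsection{Notation and terminology}
We fix a perfect field $k$ of characteristic $p>0$. Throughout, $X$ is a normal variety over $k$ of dimension $d$. Points need not be closed. We say that $X$ is \emph{locally $F$-liftable} if it locally admits a flat lifting to $W_2(k)$ together with its Frobenius morphism.

A \emph{divisor over $X$} is a prime divisor on a normal variety proper and birational over $X$. We identify it with its valuation $v$, and its \emph{center} is the image of its generic point. The valuation ring $\sO_v$ has a $p$-basis $t,y_1,\dots,y_{d-1}$, where $t$ is a uniformizer and the $y_j$ reduce to a $p$-basis of the residue field $L$. Let $\Omega^i_v$ be the module of $i$-forms of $\sO_v$. Let $\Omega^i_v(\log)$ be the $i$-th exterior power of the free $\sO_v$-module on $dt/t,dy_1,\dots,dy_{d-1}$. We have the residue sequence
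\[
0\to\Omega^i_v\to\Omega^i_v(\log)\xrightarrow{\Res}\Omega^{i-1}_L\to0.
\]
Regular extension for $i$-forms means that $\Omega^{[i]}_{X,x}\subset\Omega^i_v$ for every divisor $v$ over $X$, where $x$ is its center.

Let $R$ be the strict henselization of $X$ at $x$. Every divisor with center $x$ extends to a valuation of $\Frac R$ dominating $R$. We call these extensions the \emph{divisors centered at the closed point of $\Spec R$}. They are unramified, so the notation above applies to them. Regularity and logarithmic poles can be tested on any such extension.

\subsection{The $F$-signature}
Let $R$ be an $F$-finite Noetherian local domain, and let $a_e$ be the largest rank of a free summand of $F^e_*R$. The \emph{$F$-signature} \cite{HL,Tuc} is
\[
s(R)=\lim_{e\to\infty}\frac{a_e}{\rk F^e_*R}.
\]
It is positive if and only if $R$ is strongly $F$-regular \cite{AL}. For $R=\sO_{X,x}$, the denominator is $p^{ed}$ at every point $x$. Free summands persist under localization, strict henselization, algebraic extension of $k$, and adjunction of variables. Hence none of these operations decreases $s$.

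\begin{thm}\label{thm:known}
Let $R$ be an $F$-finite strongly $F$-regular local domain.
\begin{enumerate}
\item \textup{(\cite{Mar}; see also \cite{Car})} The torsion subgroup of $\Cl(R)$ has order at most $1/s(R)$.
\item \textup{(\cite[Theorems A and B]{CST})} Suppose that $R$ is strictly henselian of dimension at least two. Let $R_1$ be its normalization in a finite Galois extension, and suppose that $R\subset R_1$ is \'etale in codimension one. Then the degree is prime to $p$, and $s(R_1)\geq s(R)$.
\end{enumerate}
\end{thm}

\subsection{Frobenius-linear maps}
An additive map $\Phi$ is \emph{$p$-linear} if $\Phi(rb)=r^p\Phi(b)$. The next lemma is standard.

\begin{lem}\label{lem:unit}
Let $(R,\m,\kappa)$ be a strictly henselian local $\mathbb{F}_p$-algebra, $V$ a free module of rank $n$, and $\Phi\colon V\to V$ a $p$-linear map. Then there is a direct summand $V_0\subset V$ with a basis of $\Phi$-fixed vectors such that
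\[
\Phi^{n+e}(V)\subset V_0+\m^{[p^e]}V\qquad\text{for all }e\geq0.
\]
\end{lem}
\begin{proof}
The $\kappa$-spans of $\Phi^j(V/\m V)$ decrease and are constant for $j\geq n$. On the stable subspace, the linearization of $\Phi$ is bijective. As $\kappa$ is separably closed, this subspace has a basis of fixed vectors \cite[Proposition 4.1.1]{Kat73}. The Jacobian matrix of the system $b-\Phi(b)=0$ is the identity, so these vectors lift to fixed vectors of $V$. Let $V_0$ be the span of the lifts. Then $\Phi^n(V)\subset V_0+\m V$, and we apply $\Phi^e$.
\end{proof}

\section{Reflexive Cartier operator}

\subsection{Cartier-fixed forms}
Let $L$ be a field with $p$-basis $y_1,\dots,y_n$, and let $\partial_1,\dots,\partial_n$ be the dual derivations. By the Cartier isomorphism \cite[Theorem 7.2]{Kat70}, a closed form $\beta=\sum_I\beta_I\,dy_I$ differs by an exact form from a unique form $\sum_I g_I^p\,y_I^{p-1}dy_I$, where $y_I=\prod_{j\in I}y_j$. Then $C(\beta)=\sum_Ig_I\,dy_I$. The $dy_J$-coefficient of an exact form lies in $\sum_{j\in J}\partial_jL$, and $\partial_j^p=0$. Therefore
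\begin{equation}\label{eq:coeff}
\bigl(C(\beta)_J\bigr)^p=(-1)^{|J|}\Bigl(\prod_{j\in J}\partial_j^{p-1}\Bigr)\beta_J .
\end{equation}

For a divisor $v$, the operator $C$ sends closed forms in $\Omega^i_v$ to $\Omega^i_v$, and closed forms in $\Omega^i_v(\log)$ to $\Omega^i_v(\log)$. The residue of a closed logarithmic form is closed, and $\Res$ commutes with $C$.

Let $Z^{[i]}_X(\log B)\subset F_*\Omega^{[i]}_X(\log B)$ be the subsheaf of closed forms. The \emph{reflexive Cartier operator} $C^{[i]}_{X,B}$ is the restriction of $C$ to it. It is $\sO_X$-linear and commutes with \'etale base change.

Over a field, every Cartier-fixed $i$-form is a sum of forms $d\log g_1\wedge\dots\wedge d\log g_i$ \cite[Theorem 2.1]{BlK}. In particular, it lies in $\Omega^i_v(\log)$ for every $v$. A Cartier-fixed one-form equals $d\log g$ for some $g$, and it is regular along $v$ if and only if $p$ divides $v(g)$.

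\subsection{Cartier preimages in degree $d-1$}
Let $K=k(X)$. For a derivation $D$ of $K$, let $\iota_D$ be the contraction and $\mathcal{L}_D$ the Lie derivative, and put
\[
T_D=\iota_{D^p}-\mathcal{L}_D^{p-1}\circ\iota_D .
\]
This operator is $K^p$-linear. If $\theta$ is closed, then $T_D(\theta)$ is closed, and
\begin{equation}\label{eq:T}
C(T_D(\theta))=\iota_DC(\theta),\qquad T_{gD}(\theta)=g^pT_D(\theta)\quad(g\in K);
\end{equation}
see \cite[Lemma 2.1]{BeK} and \cite[\S1.5.1 and \S3.1]{Kaw26}.

Fix a nonzero $\sigma\in\Omega^d_K$. For $\varphi\in\Hom_K(F_*K,K)$, let $u_\varphi\in K$ be the unique element such that $\varphi(g)\sigma=C(gu_\varphi\sigma)$ for all $g\in K$. The following construction is the one used to prove \cite[Theorem A]{Kaw26}. What we need in addition is its dependence on $\varphi$.

\begin{lem}\label{lem:eta}
Let $R=\sO_{X,x}$ and $\omega\in\Omega^{[d-1]}_{X,x}$. Write $\omega=\iota_D\sigma$, and put $\eta(\varphi)=T_D(u_\varphi\sigma)$ for $\varphi\in\Hom_R(F_*R,R)$.
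\begin{enumerate}
\item The form $\eta(\varphi)$ is a closed element of $\Omega^{[d-1]}_{X,x}$, and $C(\eta(\varphi))=\varphi(1)\omega$.
\item There are $\theta_0,\dots,\theta_{p-1}\in\Omega^{d-1}_K$, independent of $\varphi$, such that
\[
\eta(\varphi)=\sum_{m=0}^{p-1}D^m(u_\varphi)\,\theta_m .
\]
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:T}, the form $\eta(\varphi)$ is closed and $C(\eta(\varphi))=\iota_D(\varphi(1)\sigma)=\varphi(1)\omega$. Replacing $\sigma$ by $g\sigma$ replaces $D$ by $g^{-1}D$ and $u_\varphi\sigma$ by $g^pu_\varphi\sigma$. Hence $\eta(\varphi)$ does not depend on $\sigma$. At a height one prime of $R$, take $\sigma$ to be a generator of the $d$-forms. Then $D$ and $u_\varphi$ are regular there, and so is $\eta(\varphi)$. This proves (1). For (2), apply the Leibniz rule to $\eta(\varphi)=u_\varphi\iota_{D^p}\sigma-\mathcal{L}_D^{p-1}(u_\varphi\omega)$.
\end{proof}

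\section{Extension theorem}

\subsection{Proof of Theorem \ref{A}}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\m$ be the maximal ideal of $R$. Choose generators $m_1,\dots,m_n$ of $M$ and closed forms $z_j\in M$ with $C(z_j)=m_j$. Let $V$ be the free $R$-module with basis $e_1,\dots,e_n$, and define $\pi\colon V\to M$ by $\pi(e_j)=m_j$. Choose a $p$-linear map $\Phi\colon V\to V$ with $\pi\Phi(e_j)=z_j$. For $b=\sum r_je_j$, the form $\pi\Phi(b)=\sum r_j^pz_j$ is closed, and
\begin{equation}\label{eq:Phi}
C(\pi\Phi(b))=\pi(b).
\end{equation}
Take $V_0$ as in Lemma \ref{lem:unit}, with $\Phi$-fixed basis $b_1,\dots,b_r$. By \eqref{eq:Phi}, each $\pi(b_j)$ is Cartier-fixed.

Let $N$ be either $\Omega^i_v(\log)$ or $\Omega^i_v$. Since $C$ sends closed forms in $N$ to $N$, repeated use of \eqref{eq:Phi} gives
\begin{equation}\label{eq:descend}
\pi\Phi^e(b)\in N\text{ for some }e\quad\Longrightarrow\quad\pi(b)\in N.
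\end{equation}
As $M$ is finitely generated and $v$ is positive on $\m$, we have $\m^{[p^e]}M\subset N$ for $e\gg0$. Suppose that all $\pi(b_j)$ lie in $N$. Then $\pi\Phi^{n+e}(V)\subset N$ for $e\gg0$ by Lemma \ref{lem:unit}, and so $M\subset N$ by \eqref{eq:descend}. For $N=\Omega^i_v(\log)$ the supposition always holds. For $N=\Omega^i_v$ it holds if the Cartier-fixed elements of $M$ are regular along $v$. This proves (1).

Suppose that $x$ is closed, so that $\overline{k}\subset R$ maps onto $R/\m$. Given $b\in V$, choose $\lambda_j\in\overline{k}$ with $\Phi^n(b)\equiv\sum\lambda_j^{p^n}b_j$ modulo $\m V$. Then $b'=b-\sum\lambda_jb_j$ satisfies $\Phi^{n+e}(b')\in\m^{[p^e]}V$ for all $e$. By \eqref{eq:descend}, the form $\pi(b')$ is regular along every $v$. This proves (2).
\end{proof}

\begin{rem}\label{rem:split}
Suppose that $\xi\colon M\to M$ is $p$-linear, has closed forms as values, and satisfies $C\xi=\mathrm{id}$. Taking $z_j=\xi(m_j)$ gives $\pi\Phi=\xi\pi$, so the forms $\pi(b_j)$ are $\xi$-fixed. It is then enough to test the $\xi$-fixed elements in (1).
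\end{rem}

\begin{cor}\label{cor:one}
Suppose that $C^{[1]}_{X}$ is surjective. Then the following are equivalent.
\begin{enumerate}
\item $X$ satisfies the regular extension theorem for one-forms.
\item Let $R$ be any strict local ring of $X$, and let $g\in(\Frac R)^\times$ have divisor of the form $pD$ on $\Spec R$. Then $p$ divides $v(g)$ for every divisor $v$ centered at the closed point.
\end{enumerate}
These conditions hold if none of the groups $\Cl(R)$ has an element of order $p$.
\end{cor}
\begin{proof}
The Cartier-fixed elements of $\Omega^{[1]}_X\otimes R$ are the forms $d\log g$ with $g$ as in (2). The equivalence therefore follows from Theorem \ref{A}. If $\Cl(R)$ has no element of order $p$, then $D$ is principal, and $g$ is a unit times a $p$-th power.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Derivations act on matrices entry by entry.

\begin{lem}\label{lem:rank}
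Let $D$ be a derivation of a field, $A$ a matrix over that field, and $c_0,\dots,c_{p-1}$ scalars. Then $\sum_{m=0}^{p-1}c_mD^m(A)$ has rank at most $p\cdot\rk A$.
\end{lem}
\begin{proof}
Write $A=PQ$, where $P$ has $\rk A$ columns. By the Leibniz rule, the columns of $D^m(A)$ for $m<p$ lie in the span of the columns of $P,D(P),\dots,D^{p-1}(P)$.
\end{proof}

\begin{thm}\label{thm:d-1}
Let $d\geq2$, and let $v$ be a divisor over $X$ with center $x$. Suppose that some $\omega\in\Omega^{[d-1]}_{X,x}$ is not regular along $v$. Then $s(\sO_{X,x})\leq1/p$. If $x$ is closed, then $s(\sO_{X,x})\leq1/p^{d-1}$.
\end{thm}
\begin{proof}
Put $R=\sO_{X,x}$ and $M=\Omega^{[d-1]}_{X,x}$. We may assume that $R$ is $F$-split, since otherwise $s(R)=0$. By Lemma \ref{lem:eta}, the operator $C^{[d-1]}_X$ is then surjective near $x$. Theorem \ref{A} gives $M\subset\Omega^{d-1}_v(\log)$, and $\Res\omega\neq0$ by assumption.

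Choose $J\subset\{1,\dots,d-1\}$ with $|J|=d-2$ such that the coefficient $\gamma\in L$ of $dy_J$ in $\Res\omega$ is nonzero. Let $\lambda\colon\Omega^{d-1}_K\to K$ take the coefficient of $(dt/t)\wedge dy_J$ in the logarithmic basis. For $\eta\in M$, we have $\lambda(\eta)\in\sO_v$, and its image in $L$ is $(\Res\eta)_J$.

Fix $q=p^e$ and put $a=a_{e+1}$. There are $r_1,\dots,r_a\in R$ and $\psi_1,\dots,\psi_a\in\Hom_R(F^{e+1}_*R,R)$ with $\psi_j(r_l)=\delta_{jl}$. Define $\varphi_{jl}\in\Hom_R(F_*R,R)$ by
\[
\varphi_{jl}(g)=\psi_j(g^qr_l),
\]
so that $\varphi_{jl}(1)=\delta_{jl}$. We extend these maps to $K$.

First, the matrix $(u_{\varphi_{jl}})$ has rank at most $q^d$ over $K$. Indeed, since $[K:K^q]=q^d$, the vectors $(h_l)\in K^a$ with $\sum_lh_l^qr_l=0$ form a subspace of codimension at most $q^d$. For such a vector, $\sum_l\varphi_{jl}(h_lg)=0$ for all $g$ and $j$. This means that $\sum_lu_{\varphi_{jl}}h_l=0$ for all $j$.

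Now put $\eta_{jl}=\eta(\varphi_{jl})\in M$. By Lemmas \ref{lem:eta}(2) and \ref{lem:rank}, the matrix $(\lambda(\eta_{jl}))$ has rank at most $pq^d$. Its entries lie in $\sO_v$, so its reduction $A=((\Res\eta_{jl})_J)$ satisfies
\begin{equation}\label{eq:upper}
\rk_LA\leq pq^d.
\end{equation}
On the other hand, the forms $\Res\eta_{jl}$ are closed, and
\begin{equation}\label{eq:res}
C(\Res\eta_{jl})=\delta_{jl}\Res\omega.
\end{equation}
By \eqref{eq:coeff}, applying $\prod_{m\in J}\partial_m^{p-1}$ to $A$ gives $\pm\gamma^p$ times the identity matrix of size $a$. Using Lemma \ref{lem:rank} once for each element of $J$, we get
\[
a\leq p^{d-2}\rk_LA\leq p^{d-1}q^d.
\]
Dividing by $(pq)^d$ and letting $e\to\infty$ gives $s(R)\leq1/p$.

Suppose finally that $x$ is closed. The $R$-module $Q=\Res(M)$ is finitely generated and killed by the maximal ideal, so it is finite-dimensional over $k$. Let $Q'\subset Q$ be the $k$-subspace of residues of closed elements of $M$. The map $C\colon Q'\to Q$ is surjective, and it is semilinear for an automorphism of $k$. By comparing dimensions, it is injective. Thus \eqref{eq:res} gives $\Res\eta_{jl}=\delta_{jl}\Res\eta_{11}$, so $A$ is a scalar matrix. It is nonzero by the previous paragraph. Now \eqref{eq:upper} reads $a\leq pq^d$, and so $s(R)\leq1/p^{d-1}$.
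\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
In both cases $X$ is strongly $F$-regular, hence pseudo-rational \cite[Theorem 3.1]{Smi}. This gives regular extension for $d$-forms.

In (1), all local rings and strict local rings of $X$ have $F$-signature greater than $1/p$. Degree $d-1$ follows from Theorem \ref{thm:d-1}. The operator $C^{[1]}_X$ is surjective on every strongly $F$-regular variety (\cite{KS}; see also \cite[Theorem B]{Kaw26}). Hence degree one follows from Corollary \ref{cor:one} and Theorem \ref{thm:known}(1).

In (2), a pole can occur only along a divisor whose center is a singular point. Such a point is closed, so the second bound of Theorem \ref{thm:d-1} applies.
\end{proof}

The next two examples show that the strict inequalities in Theorem \ref{B} cannot be weakened.

\begin{eg}\label{eg:toric}
Let $X=\{xy=z^p\}\times\mathbb{A}^{d-2}$, with coordinates $w_j$ on the second factor (cf.\ \cite[Example 10.2]{Gra}). It is toric, hence $F$-liftable, and its $F$-signature at the singular points is $1/p$. The form $dx/x=-dy/y$ is reflexive. For $1\leq i\leq d-1$, the form $(dx/x)\wedge dw_1\wedge\dots\wedge dw_{i-1}$ has a pole along the toric divisor with $v(x)=v(z)=1$, $v(y)=p-1$, and $v(w_j)=0$.
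\end{eg}

\begin{eg}\label{eg:isolated}
Let $d\geq 2$. Choose $m$ with $pm\geq d$, and choose $N>pm$ prime to $p$. Put
\[
f=x_1\cdots x_d+x_1^N+\dots+x_d^N,\qquad X=\{z^p=f\}\subset\mathbb{A}^{d+1},
\]
and write $f_j=\partial f/\partial x_j$. On the singular locus we have $Nx_j^N=-x_1\cdots x_d$ for all $j$. Since $N>d$, no nonconstant formal arc through the origin satisfies these equations. So the origin is an isolated normal singularity, and we shrink $X$ around it. Let $R$ be its local ring.

Since $df=0$ on $X$, the form $\omega=dx_2\wedge\dots\wedge dx_d/f_1$ equals $\pm\bigwedge_{l\neq j}dx_l/f_j$ for every $j$. Hence it is reflexive. Make the birational substitution
\[
x_1=t^{pm-d+1}y_1,\quad x_j=ty_j\ \ (1<j<d),\quad x_d=t,\quad z=t^mw.
\]
The equation becomes $w^p=y_1\cdots y_{d-1}+th$ for a polynomial $h$. At the generic point of the divisor $t=0$, the functions $t,w,y_2,\dots,y_{d-1}$ are \'etale coordinates, and $f_1$ is $t^{d-1}$ times a unit. Thus $\omega$ is a unit times $(dt/t)\wedge dy_2\wedge\dots\wedge dy_{d-1}$, and it has a pole.

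We claim that $s(R)=1/p^{d-1}$. The monomial $(x_1\cdots x_d)^{p-1}$ occurs in $(z^p-f)^{p-1}$, so $R$ is $F$-split by Fedder's criterion. Let $S$ be the local ring of $\mathbb{A}^d$ at the origin. Then $R=S[f^{1/p}]\subset S^{1/p}\subset R^{1/p}$, so $R$ is a direct summand of $S^{1/p}$. For $e\geq1$, the Cohen--Macaulay ring $R^{1/p^e}$ is free of rank $p^{ed}/p^{d-1}$ over the regular ring $S^{1/p}$. Hence $s(R)\geq1/p^{d-1}$, and Theorem \ref{thm:d-1} gives equality.

For $d\geq4$, all strict local rings of $X$ are factorial, by Grothendieck's theorem on complete intersections. So class groups do not detect this pole.
\end{eg}

\subsection{Proof of Theorem \ref{C}}

\begin{prop}\label{prop:lift}
Suppose that $X$ is locally $F$-liftable and that $s(\sO_{X,x})>1/p$. Then every element of $\Omega^{[i]}_{X,x}$ is regular along every divisor with center $x$.
\end{prop}
\begin{proof}
We may assume that $X$ is $F$-liftable and that $x$ has codimension at least two. On the smooth locus, the lifting gives a $p$-linear endomorphism $\xi$ of $\Omega^1$. Its exterior powers, again denoted by $\xi$, take values in closed forms and satisfy $C\xi=\mathrm{id}$ \cite[Proposition 3.2.1]{AWZ}. In particular $\xi\neq0$ on $d$-forms, so the linearization of $\xi$ on one-forms is generically bijective. These maps extend to \'etale covers.

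Let $R$ be the strict henselization at $x$, let $K=\Frac R$, and let $v$ be a divisor centered at the closed point. By Remark \ref{rem:split}, it suffices to show that a $\xi$-fixed form $\omega\in\Omega^{[i]}_X\otimes R$ is regular along $v$.

The $\xi$-fixed one-forms over $K^{\mathrm{sep}}$ form an $\mathbb{F}_p$-vector space $\Lambda$ with $\Lambda\otimes K^{\mathrm{sep}}=\Omega^1_{K^{\mathrm{sep}}}$. Hence $\omega\in\bigwedge^i\Lambda$. Let $W\subset\Lambda$ be the smallest subspace with $\omega\in\bigwedge^iW$. It is stable under the Galois group of $K$. Let $K_1/K$ be the finite Galois extension cut out by the action on $W$, and let $R_1$ be the normalization of $R$ in $K_1$.

Let $A\subset K^{\mathrm{sep}}$ be any strict henselization of $R$ at a height one prime. Apply Lemma \ref{lem:unit} to $\xi$ on $V=\Omega^1_A$. Since $\omega\in\bigwedge^iV$ is fixed by $\xi$, it lies in $\bigwedge^iV_0+\m_A^{p^e}\bigwedge^iV$ for every $e$. Thus $\omega\in\bigwedge^iV_0$. Its coefficients with respect to a fixed basis of $V_0$ lie in $\mathbb{F}_p$, so $W\subset V_0\subset\Omega^1_A$ by minimality. As $A$ was arbitrary, $R\subset R_1$ is \'etale in codimension one, and the elements of $W$ are regular at all height one primes of $R_1$.

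By Theorem \ref{thm:known}, the degree $[K_1:K]$ is prime to $p$, and $\Cl(R_1)$ has no element of order $p$. The elements of $W$ are Cartier-fixed. As in the proof of Corollary \ref{cor:one}, each of them is therefore $d\log u$ for a unit $u\in R_1^\times$. So $\omega$ is regular along an extension $v_1$ of $v$ to $K_1$. This extension has separable residue field extension and ramification index $n$ prime to $p$. Hence $0=\Res_{v_1}\omega=n\Res_v\omega$ implies $\Res_v\omega=0$.
\end{proof}

For the graded case, we use slopes of torsion-free sheaves on a normal projective variety $Y$ over $\overline{k}$, taken with respect to an ample divisor (see \cite{Lan}). We need two facts when $Y$ is globally $F$-split.
\begin{enumerate}
\item[(a)] Every semistable sheaf on $Y$ is strongly semistable, and $\mu_{\min}(T_Y)\geq0$ \cite[Section 3]{JLR}.
\item[(b)] Modulo torsion, $\mu_{\min}$ is additive on tensor products and is multiplied by $p$ under Frobenius pullback. This follows from (a) and the semistability of tensor products of strongly semistable sheaves \cite{RR}.
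\end{enumerate}

\begin{prop}\label{prop:graded}
Let $R=\bigoplus_{n\geq0}R_n$ be a finitely generated normal graded domain with $R_0=k$ and irrelevant ideal $\m$. If $\Omega^{[i]}_R$ contains a nonzero homogeneous element of degree $w\leq0$ for some $i>0$, then $s(R_\m)\leq1/p$.
\end{prop}
\begin{proof}
We may assume that $k=\overline{k}$ and $s(R_\m)>0$. Replace $R$ by $R[y_0,y_1]$ with $\deg y_0=\deg y_1=1$. Outside closed subsets of codimension at least two, $\Spec R$ is then a $\mathbb{G}_m$-torsor over $Y=\Proj R$. So graded reflexive $R$-modules correspond to reflexive sheaves on $Y$. Since $R_\m$ is $F$-split, there is a degree-preserving $R^p$-linear retraction $\rho\colon R\to R^p$. In particular, $Y$ is globally $F$-split.

We first construct a subring between $R^p$ and $R$. Let $\mathcal{T}$ be the sheaf on $Y$ of derivations of $R$ of degree zero. In codimension one it is an extension of $T_Y$ by $\sO_Y$, so $\mu_{\min}(\mathcal{T})\geq0$ by (a). The given form defines a nonzero map $\mathcal{T}^{\otimes i}\to\sO_Y(w)$. Hence $\mu_{\min}(\mathcal{T})=0$ by (b).

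Let $\mathcal{F}\subset\mathcal{T}$ be the part of the Harder--Narasimhan filtration with positive slopes. Then $\mathcal{N}=\mathcal{T}/\mathcal{F}$ is semistable of degree zero and has rank $c\geq1$. By (b), the map $\mathcal{F}\otimes\mathcal{F}\to\mathcal{N}$ induced by the bracket vanishes. The map $F^*\mathcal{F}\to\mathcal{N}$ induced by $p$-th powers then vanishes for the same reason. Thus $\mathcal{F}$ spans a restricted Lie algebra of derivations of $K=\Frac R$. By Jacobson's correspondence, its field of constants $K'$ satisfies $[K':K^p]=p^c$. Put $R'=R\cap K'$, a normal graded subring.

We next show that $\rho|_{R'}$ generates the $R'$-module $\Hom_{R^p}(R',R^p)$. This uses the canonical bundle formula for inseparable maps (cf.\ \cite{Eke} and \cite[Lemma 3.1]{JLR}), in the following form. For $0\neq\beta\in\Omega^c_{K'/K^p}\subset\Omega^c_K$, define
\[
\tau_\beta\colon K'\to K^p,\qquad\tau_\beta(g)=\bigl(C(g\beta)/\beta\bigr)^p.
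\]
Then $\tau_{h\beta}(g)=\tau_\beta(h^{1-p}g)$ for $0\neq h\in K'$. Write $\rho(g)=\tau_\beta(ug)$ for $g\in K'$, with $0\neq u\in K'$. The expression $u\beta^{\otimes(1-p)}$ is independent of $\beta$, and hence $\mathbb{G}_m$-invariant. It is therefore a nonzero rational section of $(\det\mathcal{N})^{\otimes(p-1)}$ on $Y$.

Let $A$ be the localization of $R$ at a height one prime, and put $A'=A\cap K'$. Each of the extensions $A^p\subset A'\subset A$ has a $p$-basis: lift one from the residue fields, and add a uniformizer if the extension is ramified. So $A$ has a $p$-basis whose first $c$ members $x_1,\dots,x_c$ generate $A'$ over $A^p$. The form $\beta=dx_1\wedge\dots\wedge dx_c$ then generates $\det\mathcal{N}^\vee$ at $A$. The map $\tau_\beta$ takes the coefficient of $(x_1\cdots x_c)^{p-1}$, so it generates $\Hom_{A^p}(A',A^p)$. Hence $u\in A'$ for this $\beta$, and our section is regular in codimension one. Since $\deg\mathcal{N}=0$, it has no zeros in codimension one. Thus $\rho|_{R'}$ is a generator at all height one primes, and so everywhere by reflexivity.

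The last step is the argument behind the transformation rule of \cite{Car}. Localize at the irrelevant ideals, and regard $G=R^{1/p^e}$ as an $R^p$-module, that is, as $F^{e+1}_*R$. For $1\leq j,l\leq a_{e+1}$, choose $g_l\in G$ and $\psi_j\in\Hom_{R^p}(G,R^p)$ with $\psi_j(g_l)=\delta_{jl}$. By adjunction, $\psi_j=\rho\circ\psi_j'$ with $\psi'_j\in\Hom_{R'}(G,R')$. Since $\rho$ preserves degrees, it respects the maximal ideals and induces the identity on $k$. The matrix $(\psi'_j(g_l))$ is therefore the identity modulo the maximal ideal of $R'$. It follows that
\[
a_{e+1}\leq\rk_{R'}G=p^{-c}\rk_{R^p}G,
\]
and $s(R_\m)\leq p^{-c}\leq1/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Case (1) follows from Theorem \ref{B}(1). In case (2), the sheaf $\Omega^i_X$ is reflexive for $i\leq d-2$, so regular extension holds in these degrees \cite[\S4.2]{Kaw22}. The other degrees follow from Theorem \ref{B}(2). Case (3) is Proposition \ref{prop:lift}.

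In case (4), let $v$ be a divisor centered at the vertex, and let $\omega$ be a nonzero homogeneous reflexive $i$-form with $i>0$. Its degree $w$ is positive by Proposition \ref{prop:graded}. Let $a/b$, with $a,b$ positive integers, be the minimum of $v(g)/\deg g$ over a finite set of homogeneous algebra generators of $R=\bigoplus R_n$.

Put $K=\Frac R$. Define a valuation $\widetilde v$ of $K(z)$ and an embedding $\alpha\colon K\to K(z)$ by
\[
\widetilde v\Bigl(\sum_jc_jz^j\Bigr)=\min_j\,(b\,v(c_j)-aj),\qquad\alpha(g)=z^{\deg g}g\quad(g\in R\text{ homogeneous}).
\]
The valuation $v'=\widetilde v\circ\alpha$ is nonnegative on $R$ and vanishes on one of the generators. So it has a center on $X$ different from the vertex. The residue field of $\widetilde v$ has transcendence degree $d$ over $k$, so that of $v'$ has transcendence degree at least $d-1$. Hence $v'$ is trivial or a multiple of a divisor over $X$. By assumption $\omega$ is regular along $v'$. Therefore
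\[
\alpha^*\omega=z^w(\omega+d\log z\wedge\omega'),\qquad\text{with }\omega'\in\Omega^{i-1}_K,
\]
is regular along $\widetilde v$.

By the definition of $\widetilde v$, the one-forms of $\sO_{\widetilde v}$ lie in the free $\sO_{\widetilde v}$-module spanned by $d\log z$ and a basis of $\Omega^1_v(\log)$. So every coefficient $c$ of $\omega$ in a basis of $\Omega^i_v(\log)$ satisfies $b\,v(c)-aw\geq0$. In particular $v(c)>0$, and $\omega$ is regular along $v$.
\end{proof}

\end{document}
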